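# Faithful distributed GNE seeking over networks: when can selfish players be made to follow the algorithm?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider distributed computation of a variational generalized Nash equilibrium (GNE) by players who may falsify any message. Existing methods take truthful communication for granted. We study strongly monotone games with private local costs, public interaction terms and shared affine constraints. We determine exactly the smallest gain from deviation that a protocol can guarantee, with arbitrary payments allowed. A center-free protocol attains this value on every graph without a cut vertex, and this graph condition cannot be dropped. The value is zero for all shared constraints if and only if the game is a potential game or every player has a scalar decision. Otherwise, its worst case is comparable to the squared distance of the game from the potential games. If the interaction terms are private as well, no finite guarantee is possible as soon as one player can influence the others.

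## I. Introduction

Generalized Nash equilibrium (GNE) problems describe selfish agents who share scarce resources, such as firms supplying markets of limited capacity. Pavel [1] showed that a variational GNE can be computed by players who only exchange decision estimates and multipliers with their neighbours. Later work improved the rates and weakened the assumptions on the game and on the constraints, e.g., [2]–[4].

These methods treat a player as selfish when it decides and as obedient when it communicates. Yet a Cournot firm can profit by running the algorithm with an understated production cost, which moves the limit toward its Stackelberg outcome. It can also alter the estimates that it relays. The paper [1] closes by asking for mechanisms under which players report their variables faithfully. Here we determine when such mechanisms exist and how close one can come when they do not.

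*Literature review:* Faithful distributed algorithms are known when the target is a *social optimum*. Parkes and Shneidman [5] distribute the Groves mechanism [6], and Tanaka, Farokhi and Langbort [7] treat iterative algorithms through an asymptotic notion of incentive compatibility; see also [8]. A GNE does not in general minimize the sum of the costs, so these results do not apply to it. Nash implementation, as in [9], [10], makes a final message profile stable, but does not rule out a player steering the whole process by imitating another type. In large games, a trusted mediator can make equilibrium recommendations approximately incentive compatible [11].

We use several classical ideas. Rochet [12] characterized implementable rules by cyclic monotonicity, and our lower bound is the approximate form of his argument. Myerson [13] treated scalar types, and Archer and Kleinberg [14] identified circulation as the obstruction in higher dimension. Rigidity theorems of a similar flavour go back to Roberts [15], and potentials appear in implementation theory in [16]. Excluding a player from the computation of its own payment is the partition principle of [5]. The role of 2-connectivity was found, in other models, in [17], [18]. Potential games were introduced in [19], and distance from them was studied for finite games in [20].

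*Contributions:* We allow arbitrary messages, randomization, payments and unilateral deviations. To the best of our knowledge, the following is the first characterization of faithful GNE seeking.

1. The optimal bound on the gain from deviation equals an explicit index $\chi$ of the game. A center-free protocol attains it on every graph without a cut vertex, and a trusted center cannot do better (Theorem 1).
2. The index vanishes for all shared constraints exactly for potential games and for games with scalar decisions. For every other game, its worst case is bounded above and below in terms of the squared distance from the potential games (Theorem 2).
3. The obstruction is also present for fixed constraints. For Nash problems with non-degenerate couplings, faithfulness is equivalent to a pointwise weighted potential condition (Theorem 3).
4. A cut vertex, or a private externality, can make the unavoidable gain arbitrarily large (Theorem 4). In particular, the question of [1] has a negative answer when costs are entirely private.

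Section II collects background, and Section III formulates the game and the incentive requirement. Section IV gives the algorithm and Section V the main results. Section VI treats Nash–Cournot games and Section VII concludes. The lemmas are proved in the Appendix.

## II. Preliminary background

*Notations.* Norms are Euclidean, $col(\cdot)$ stacks vectors, and $P_K$ is the projection onto $K$. The matrix $\mathcal R_i$ selects block $i$ of a stacked vector. For a continuous vector field $G$, let
$$I_G(x,x')=\int_0^1\langle G(x+\tau(x'-x)),\,x'-x\rangle\,d\tau .$$
For a closed polygon $\gamma$, we write $|\gamma|$ for its length and $\mathrm{circ}(\gamma)$ for the sum of $I_G$ over its oriented edges.

### A. Monotone operators

Let $K$ be non-empty, compact and convex. Let $F$ be $\mu$-strongly monotone and $\Theta$-Lipschitz on $K$. The variational inequality $VI(F,K)$ asks for $x^*\in K$ with $\langle F(x^*),x-x^*\rangle\ge0$ for all $x\in K$. It has a unique solution, and the iteration
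$$z_{k+1}=P_K\big(z_k-\mu\Theta^{-2}F(z_k)\big) \tag{1}$$
contracts the distance to it by the factor $(1-\mu^2/\Theta^2)^{1/2}$ at each step [21].

### B. Graph theory

The players communicate over a connected undirected graph $\mathcal G$ with $N\ge2$ nodes. Node $i$ is a *cut vertex* if the graph $\mathcal G-i$, obtained by deleting it, is disconnected. *Flooding* a datum means forwarding it until every node has it. On a connected graph this takes fewer than $N$ rounds.

We use a standard fact about mean cycles, cf. [22]. For a finite set $\mathcal Q$ and weights $w:\mathcal Q^2\to\mathbb R$, the least $e$ for which some $T:\mathcal Q\to\mathbb R$ satisfies
$$T(q)+w(q,q')\le T(q')+e\qquad\text{for all }q,q'\in\mathcal Q \tag{2}$$
is the largest mean weight of a closed walk. Summing (2) along a closed walk gives one inequality. For the other, let $T(q')$ be the largest $(w-e)$-weight of a walk ending at $q'$.

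## III. Game formulation

Player $i\in\{1,\dots,N\}$ chooses $x_i\in\Omega_i\subset\mathbb R^{n_i}$. Let $\Omega=\prod_i\Omega_i$ and
$$K=\Big\{x\in\Omega:\ \sum_iA_ix_i\le b\Big\}.$$
The cost of player $i$ is
$$J_i(x)=c_i(x_i)+g_i(x).$$
The set $K$ and the interaction terms $g_i$ are public. The local cost $c_i$, called the *type* of player $i$, is private. In a market, $g_i$ comes from the demand curve and $c_i$ is the production cost. Define
$$G(x)=col(\nabla_{x_i}g_i(x))_i,\qquad F^c(x)=G(x)+col(\nabla c_i(x_i))_i .$$

**Assumption 1.** Each $\Omega_i$ is compact and convex, $K$ is non-empty, and $R=\mathrm{diam}\,\Omega>0$. Each $g_i$ is continuous, and continuously differentiable in $x_i$. On $\Omega$, the map $G$ is monotone and $G+\mu\,\mathrm{Id}$ is $\theta$-Lipschitz, where $\mu>0$. The admissible types are the $\mu$-strongly convex functions on $\mathbb R^{n_i}$ with Lipschitz gradient.

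It follows that $G$ is $\theta$-Lipschitz and $F^c$ is $\mu$-strongly monotone. The *variational GNE* $x^*(c)$ is the solution of $VI(F^c,K)$. For $\Lambda\ge\mu$, let $\mathcal C_\Lambda$ be the set of type profiles in which every $\nabla c_i$ is $\Lambda$-Lipschitz and has norm at most $\Lambda$ on $\Omega_i$.

### A. Protocols and faithfulness

A *protocol* prescribes a possibly randomized strategy to each type of each player, in the following process with a fixed finite number of rounds.

- The players exchange arbitrary messages with their neighbours.
- Each player plays a decision $x_i\in\Omega_i$, which its neighbours observe.
- After further rounds of messages, each player issues a real-valued bill to each neighbour.

Player $i$ pays the sum $t_i$ of the bills it receives into a passive account; a negative bill is a refund. Its *loss* is $J_i(x)+t_i$ if $x\in K$, and $+\infty$ otherwise. A deviating player may change its messages, its decision and the bills it issues, but must pay the bills it receives.

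**Definition 1.** A protocol is *$\eta$-accurate* on $\mathcal C_\Lambda$ if, for every $c\in\mathcal C_\Lambda$, prescribed play yields integrable bills, $x\in K$ almost surely, and $\mathbb E\|x-x^*(c)\|\le\eta$. It is *$\varepsilon$-faithful* on $\mathcal C_\Lambda$ if, for every $c\in\mathcal C_\Lambda$, no player can lower its expected loss by more than $\varepsilon$ through a unilateral deviation.

A number $\varepsilon$ is *achievable* if, for every $\Lambda\ge\mu$ and $\eta>0$, some protocol is $\eta$-accurate and $(\varepsilon+\eta)$-faithful on $\mathcal C_\Lambda$. We say that *faithful GNE seeking is possible* if $0$ is achievable.

This is an ex post notion, in the spirit of asymptotic incentive compatibility [7].

### B. The manipulation index

For $q\in\mathbb R^{n_i}$, define the *probe type*
$$c_i^q(s)=\tfrac\mu2\|s\|^2-\langle q,s\rangle .$$
Fix $i$ and the other types $c_{-i}$. Write $x(q)=x^*(c_i^q,c_{-i})$, and call $s(q)=\mathcal R_ix(q)$ the *response map* of player $i$. Define
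$$\chi_i(c_{-i})=\sup\ \frac1M\sum_{k=1}^M\langle q_k,\ s(q_{k+1})-s(q_k)\rangle,\qquad \chi=\max_i\,\sup_{c_{-i}}\chi_i(c_{-i}). \tag{3}$$
The first supremum is over all $M\ge1$ and all cycles $q_1,\dots,q_M$, with $q_{M+1}=q_1$. Taking $M=1$ shows that $\chi_i\ge0$. The index $\chi$ depends on the game but not on the graph.

**Lemma 1.** Under Assumption 1, the following hold.

(i) The map $s$ is monotone, and $\|x(q)-x(q')\|\le\|q-q'\|/\mu$.

(ii) For any type $c_i$, we have $x^*(c)=x(q^*)$, where $q^*=\mu x_i^*(c)-\nabla c_i(x_i^*(c))$.

(iii) $\chi_i(c_{-i})=0$ if and only if $s$ is the gradient of a convex function. This is always the case when $n_i=1$.

## IV. Distributed algorithm under strategic reporting

The algorithm makes the loss of each player depend only on its own decision, through a tariff computed by the other players. By Lemma 1(ii), they can design this tariff by testing probe types, without knowing the player's true cost.

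**Assumption 2.** The graph $\mathcal G$ has no cut vertex.

The *solver* is iteration (1) with $\Theta=\theta+\Lambda$, started from a public point of $K$. At each step, every participant floods the gradient of its type at the current iterate. After $O((\Theta/\mu)^2\log(R/\zeta))$ steps, all participants hold the same point of $K$, within distance $\zeta$ of the variational GNE. Players treat malformed messages as zero, and keep the first of any conflicting copies.

Let $\rho=\Lambda+\mu\max_{x\in\Omega}\|x\|$, and let $\mathcal B_i$ be the ball of radius $\rho$ about the origin in $\mathbb R^{n_i}$. Each player $i$ is assigned one neighbour as its *auditor*.

---

**Algorithm 1.**

1. *Seeking.* All players run the solver over $\mathcal G$. Each plays its own block of the output.
2. *Recording.* For each $i$, the auditor of $i$ floods the observed $x_i$, and every $j\ne i$ floods $x_j$, over $\mathcal G-i$.
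3. *Audit.* For each $i$, the other players run the solver from scratch over $\mathcal G-i$, with $c_i$ replaced by a public probe $c_i^q$. Let $\hat s(q)$ be block $i$ of the output. From finitely many such runs, they compute $\Psi_i(x_i)$ by Tariff A or Tariff B.
4. *Billing.* The auditor of $i$ issues the bill
$$t_i=\Psi_i(x_i)-\tfrac\mu2\|x_i\|^2-g_i(x). \tag{4}$$
All other bills are zero.

*Tariff A (mesh $h$).* Let $\mathcal Q\subset\mathcal B_i$ be a finite $h$-net of $\mathcal B_i$. Find $T$ satisfying (2) with the least $e$, for the weights $w(q,q')=\langle q,\hat s(q')-\hat s(q)\rangle$. Set
$$\Psi_i(x_i)=\max_{q\in\mathcal Q}\big[T(q)+\langle q,x_i-\hat s(q)\rangle\big].$$

*Tariff B ($M$ steps).* Starting from $q_1=0$, iterate
$$q_{l+1}=P_{\mathcal B_i}\Big(q_l+\tfrac{\rho}{R\sqrt M}\,(x_i-\hat s(q_l))\Big).$$
With $\bar q=\frac1M\sum_{l=1}^Mq_l$, set
$$\Psi_i(x_i)=\langle\bar q,x_i\rangle-\frac1M\sum_{m=1}^M\big\langle\hat s(\tfrac mM\bar q),\bar q\big\rangle .$$

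---

**Lemma 2.** Let Assumptions 1 and 2 hold and let $c\in\mathcal C_\Lambda$. Algorithm 1 is $\zeta$-accurate, and the gain of player $i$ from any unilateral deviation is at most

(i) $\chi_i(c_{-i})+(R+2\rho/\mu)h+6\rho\zeta$ under Tariff A;

(ii) $4\rho R/\sqrt M+8\rho\zeta$ under Tariff B, provided that $\chi_i(c_{-i})=0$.

**Remark 1.** Tariff A applies to every game, but its number of solver runs is exponential in $n_i$. Whenever $\chi=0$, Tariff B brings the gain below $\eta$ with $O((\rho R/\eta)^2)$ runs per player, with no explicit dependence on the dimensions.

**Remark 2.** The proof uses only the accuracy of the solver under prescribed play. For instance, on a finite set of types satisfying the hypotheses of [1], one may run the algorithm of [1] long enough, flood the decisions and project them onto $K$. In an audit, the auditor simulates the absent player.

## V. Faithfulness analysis

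We first show that Algorithm 1 is optimal. We then relate $\chi$ to the structure of the game, and finally show that the assumptions on the graph and on the public information are needed.

**Theorem 1.** Let Assumption 1 hold.

(i) On any graph, and even with a trusted center, every achievable $\varepsilon$ satisfies $\varepsilon\ge\chi$.

(ii) Under Assumption 2, $\chi$ is achievable.

**Proof.** (i) Fix $i$, $c_{-i}$ and a cycle $q_1,\dots,q_M$. Choose $\Lambda$ so that all profiles $(c_i^{q_k},c_{-i})$ belong to $\mathcal C_\Lambda$. Take a protocol that is $\eta$-accurate and $(\varepsilon+\eta)$-faithful. Under prescribed play at the $k$-th profile, let
$$\bar s_k=\mathbb E\,x_i,\qquad T_k=\mathbb E\big[\tfrac\mu2\|x_i\|^2+g_i(x)+t_i\big].$$
A player of type $c_i^{q_k}$ can follow the strategy prescribed for $c_i^{q_{k+1}}$. This reproduces the distribution of $(x,t_i)$ at the next profile, so
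$$T_k-\langle q_k,\bar s_k\rangle\le T_{k+1}-\langle q_k,\bar s_{k+1}\rangle+\varepsilon+\eta .$$
Summing around the cycle cancels the $T_k$. Since $\|\bar s_k-s(q_k)\|\le\eta$, we obtain
$$\frac1M\sum_k\langle q_k,s(q_{k+1})-s(q_k)\rangle\le\varepsilon+\eta+2\eta\max_k\|q_k\| .$$
Let $\eta\to0$ and take the supremum in (3).

(ii) Apply Lemma 2(i) with $h$ and $\zeta$ small enough. $\square$

Next we measure how far the game is from a potential game. Let $\delta$ be the infimum of the numbers $d$ for which some $P:\Omega\to\mathbb R$ satisfies
$$|P(x')-P(x)-I_G(x,x')|\le d\,\|x'-x\|\qquad\text{for all }x,x'\in\Omega. \tag{5}$$
Thus $\delta$ is the uniform distance from $G$ to the gradient fields. Let $\omega$ be the supremum of $\mathrm{circ}(\gamma)/|\gamma|$ over oriented triangles $\gamma$ in $\Omega$.

**Lemma 3.** Let Assumption 1 hold.

(i) Some $P$ satisfies (5) with $d=\delta$, and $\delta\le\theta R$. Moreover, $\delta$ is the supremum of $\mathrm{circ}(\gamma)/|\gamma|$ over closed polygons in $\Omega$.

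(ii) Every closed polygon in $\Omega$ satisfies $|\mathrm{circ}(\gamma)|\le\theta|\gamma|^2/4$.

(iii) If $\delta>0$, then
$$\omega\ge\frac{\delta}{4\,(5+\log_2(\theta R/\delta))}.$$

By (i), $\delta=0$ exactly when $G$ is a gradient on $\Omega$, that is, when the game is an exact potential game.

**Theorem 2.** Let Assumption 1 hold and let $\Omega$ have non-empty interior. Let $\bar\chi$ be the supremum of $\chi$ over all shared affine constraints with $K\ne\emptyset$. If every $n_i=1$ or if $\delta=0$, then $\bar\chi=0$. Otherwise,
$$\frac{\delta^2}{64\,\theta\,(5+\log_2(\theta R/\delta))^2}\ \le\ \bar\chi\ \le\ \frac{\delta^2}{2\mu}. \tag{6}$$
Consequently, under Assumption 2, faithful GNE seeking is possible for all shared constraints if and only if the game is a potential game or all decisions are scalar.

**Proof.** The scalar case follows from Lemma 1(iii).

*Upper bound.* This part also covers $\delta=0$. Take $P$ from Lemma 3(i), and let $U^c(x)=P(x)+\sum_jc_j(x_j)$. Write $x^*=x^*(c)$. For $x\in K$, inequality (5), strong monotonicity and the variational inequality give
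$$\begin{aligned}U^c(x)-U^c(x^*)&\ge I_{F^c}(x^*,x)-\delta\|x-x^*\|\\&\ge\tfrac\mu2\|x-x^*\|^2-\delta\|x-x^*\|\ \ge\ -\frac{\delta^2}{2\mu}.\end{aligned}\tag{7}$$
Fix $i$, $c_{-i}$ and a cycle, and let $U^0$ correspond to the profile $(c_i^0,c_{-i})$. Applying (7) to $(c_i^{q_k},c_{-i})$ with $x=x(q_{k+1})$ yields
$$U^0(x(q_k))-U^0(x(q_{k+1}))+\langle q_k,s(q_{k+1})-s(q_k)\rangle\le\frac{\delta^2}{2\mu}.$$
Averaging over $k$ gives $\chi\le\delta^2/(2\mu)$.

*Lower bound.* Let $n_i\ge2$ and $\delta>0$. Take a non-degenerate triangle $\gamma$ in the interior of $\Omega$, with $\ell=|\gamma|$ and $\omega'=\mathrm{circ}(\gamma)/\ell>0$. Let $\Pi$ be its plane and $V$ the direction space of $\Pi$. Assume that $\mathcal R_i$ is injective on $V$. Such triangles are dense because $n_i\ge2$, so $\omega'$ can be taken arbitrarily close to $\omega$.

Choose shared constraints for which $K=\Omega\cap\Pi$, writing each equality as two inequalities. Give every $j\ne i$ the type $c_j^0$, and let $G_\mu=G+\mu\,\mathrm{Id}$. By injectivity, for every $z\in K$ there is a $q$ such that
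$$\langle q,\mathcal R_iv\rangle=\langle G_\mu(z),v\rangle\qquad\text{for all }v\in V .$$
For this $q$, the pseudo-gradient $G_\mu(z)-\mathcal R_i^Tq$ is orthogonal to $V$, so $x(q)=z$. Thus player $i$ can steer the equilibrium to any point of $K$. For every cycle $z_1,\dots,z_M$ in $K$, it follows that
$$\chi\ge\frac1M\sum_k\langle G_\mu(z_k),z_{k+1}-z_k\rangle. \tag{8}$$

Put $a=\omega'/\theta$, and divide the sides of $\gamma$ into a total of $M\le\ell/a+3$ segments of length at most $a$. Lemma 3(ii) gives $\ell/a\ge4$, so $M\le2\ell/a$. The field $G_\mu$ is $\theta$-Lipschitz and has the same circulation as $G$. Hence the sum in (8) is at least
$$\mathrm{circ}(\gamma)-\frac\theta2\sum_k\|z_{k+1}-z_k\|^2\ge\omega'\ell-\frac{\theta a\ell}{2}=\frac{\omega'\ell}{2}.$$
Therefore $\chi\ge\omega'^2/(4\theta)$, and so $\bar\chi\ge\omega^2/(4\theta)$. Lemma 3(iii) gives (6). The last assertion follows from Theorem 1. $\square$

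**Remark 3.** The upper bound in (6) can be achieved without probes. In Step 2, let every $j\ne i$ also flood $c_j(x_j)$, and replace (4) by the Groves-type bill $P(x)-g_i(x)+\sum_{j\ne i}c_j(x_j)$. The loss of player $i$ at a feasible outcome is then $U^c(x)$, whatever messages it sent. By (7), its gain is at most $\delta^2/(2\mu)+O(\zeta)$. In a potential game, one final round of flooding therefore makes any accurate solver faithful.

The lower bound in Theorem 2 selects the shared constraints. The next result applies to given constraints, and to Nash problems without any. When $G$ is differentiable, write $Q(x)$ for its Jacobian and $Q_{ij}(x)=\partial G_i/\partial x_j$ for the blocks.

**Theorem 3.** Let Assumption 1 hold, let $K$ have non-empty interior, and let $G$ be $C^1$ on $\mathrm{int}\,\Omega$.

(i) If $\chi=0$, then $Q_{ij}(x)DQ_{ji}(x)$ is symmetric for all $x\in\mathrm{int}\,K$, all $i\ne j$ and all symmetric $D$.

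(ii) If $\chi=0$ and all off-diagonal blocks have rank at least two at $x\in\mathrm{int}\,K$, then there are non-zero scalars $w_1,\dots,w_N$, possibly depending on $x$, such that
$$w_iQ_{ij}(x)=w_jQ_{ji}(x)^T\qquad\text{for all }i\ne j. \tag{9}$$

(iii) Conversely, if $K=\Omega$ and non-zero weights satisfying (9) exist at every interior point, then $\chi=0$.

**Proof.** The diagonal blocks $Q_{ii}$ are Hessians, so they are symmetric.

(i) Fix $\bar x\in\mathrm{int}\,K$, a player $i$, and matrices $D_j\succ0$ for $j\ne i$. For small $t>0$, give each $j\ne i$ a quadratic type with Hessian $H_j=(tD_j)^{-1}$. Choose the linear terms of these types, and a probe $\bar q$, so that the pseudo-gradient vanishes at $\bar x$.

Let $H_i=\mu I$ and $H=\mathrm{diag}(H_j)_j$. By the implicit function theorem, $s$ is $C^1$ near $\bar q$, with Jacobian $[(Q+H)^{-1}]_{ii}$ at $\bar q$, where $Q=Q(\bar x)$. This matrix is symmetric by Lemma 1(iii). Its inverse is the Schur complement
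$$Q_{ii}+\mu I-t\sum_{j\ne i}Q_{ij}D_jQ_{ji}+t^2\sum_{j,k\ne i}Q_{ij}D_jQ_{jk}D_kQ_{ki}+O(t^3). \tag{10}$$
So the coefficients of $t$ and $t^2$ are both symmetric. These are polynomial identities in the $D_j$, hence they hold for all symmetric $D_j$. Keeping a single non-zero $D_j$ in the coefficient of $t$ proves (i).

(ii) Taking $D=uu^T$ in (i) shows that $Q_{ij}u$ and $Q_{ji}^Tu$ are linearly dependent for every $u$. Fix $u$ with $Q_{ij}u\ne0$, and write $Q_{ji}^Tu=r_{ij}Q_{ij}u$. If $Q_{ij}u'$ is independent of $Q_{ij}u$, then comparing $u$, $u'$ and $u+u'$ gives $Q_{ji}^Tu'=r_{ij}Q_{ij}u'$. Such $u'$ are dense by the rank assumption. Hence $Q_{ji}^T=r_{ij}Q_{ij}$, and $r_{ij}r_{ji}=1$.

For distinct $i,j,k$, set $D_j=uu^T$ and $D_k=vv^T$, and put $y=Q_{ij}u$ and $z=Q_{ik}v$. The part of the $t^2$ coefficient in (10) that is bilinear in $(D_j,D_k)$ equals
$$(u^TQ_{jk}v)\,\big(r_{ik}\,yz^T+r_{ij}r_{jk}\,zy^T\big),$$
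and it must be symmetric. For generic $u,v$, the scalar factor is non-zero and $y,z$ are independent. Thus $r_{ik}=r_{ij}r_{jk}$, and the weights $w_1=1$, $w_j=1/r_{1j}$ satisfy (9).

(iii) Fix $i$ and $c_{-i}$, and let $c=(c_i^0,c_{-i})$. Choose smooth convex functions $B_j\ge0$ on $\mathrm{int}\,\Omega_j$ that tend to $+\infty$ at the boundary, such as shifted universal barriers [23]. Let $B(x)=\sum_jB_j(x_j)$. For $\nu>0$, mollify the types to obtain smooth $\mu$-strongly convex types $c^\nu$ with $\|F^{c^\nu}-F^c\|\le\nu$ on $\Omega$.

The operator $F^{c^\nu}+\nu\nabla B$, with domain $\mathrm{int}\,\Omega$, is maximally and strongly monotone. Hence the equation
$$F^{c^\nu}(x)+\nu\nabla B(x)=\mathcal R_i^Tq$$
has a unique solution $x^\nu(q)$, which is $C^1$ in $q$. The Jacobian of the left-hand side is a positive definite matrix $Q+H$, where $H$ is symmetric and block diagonal.

With $W=\mathrm{diag}(w_jI)_j$, condition (9) makes $W(Q+H)$ symmetric. So $(Q+H)^{-1}W^{-1}$ is symmetric, and $[(Q+H)^{-1}]_{ii}$ is symmetric and positive definite. Therefore $\mathcal R_ix^\nu$ is the gradient of a convex function. As in the proof of Lemma 1(iii), its cycle sums are non-positive.

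Finally, for $z\in\mathrm{int}\,\Omega$, convexity of $B$ gives
$$\langle F^c(x^\nu)-\mathcal R_i^Tq,\ z-x^\nu\rangle\ge-\nu R-\nu B(z).$$
Every limit point as $\nu\to0$ thus solves the variational inequality on $\Omega$, so $x^\nu(q)\to x(q)$. The cycle sums of $s$ are therefore non-positive. $\square$

**Theorem 4.** (i) Suppose that $\mathcal G$ has a cut vertex. For every $E>0$, there is a potential game satisfying Assumption 1, with scalar decisions and no shared constraint, in which no $\varepsilon<E$ is achievable.

(ii) Let Assumption 1 hold. Suppose that $J_i$ contains an additional term $\langle p,x_{-i}\rangle$, where $p$ is private and $\|p\|\le\Lambda$ in $\mathcal C_\Lambda$. If some change of $c_i$ changes $x^*_{-i}$, then no finite $\varepsilon$ is achievable, on any graph.

**Proof.** (i) Let $v$ be a cut vertex, and let $a,b$ be players in different components of $\mathcal G-v$. Set $\Omega_a=\Omega_b=[-2,2]$, and $\Omega_j=\{0\}$ for all other $j$. For $\kappa>0$, let
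$$g_a=g_b=\tfrac12(x_a-x_b)^2,\qquad g_v=\kappa\,x_ax_b,$$
and let all other $g_j$ vanish. The field $G$ is the gradient of the convex function $g_a$.

Give $a$ and $b$ probe types with independent $q_a,q_b$, each uniform on $\{-\mu,\mu\}$, and fix the remaining types. At equilibrium,
$$x_a^*+x_b^*=\frac{q_a+q_b}{\mu},\qquad x_a^*-x_b^*=\frac{q_a-q_b}{\mu+2}.$$
Hence $\mathbb Ex_a^*=\mathbb Ex_b^*=0$, while
$$\mathbb E[x_a^*x_b^*]=\sigma:=\tfrac12\Big(1-\frac{\mu^2}{(\mu+2)^2}\Big)>0 .$$

Consider the following deviation by $v$. It draws independent copies $q_a',q_b'$. Toward the component containing $a$, it simulates prescribed play of itself and of all players outside that component, using $q_b'$. Toward those outside players, it separately simulates itself and the component of $a$, using $q_a'$. Both simulations prescribe the same decision $x_v=0$.

Each side now has the same distribution of views as under prescribed play, so the expected bills to $v$ are unchanged. However, $x_a$ approximates $x_a^*(q_a,q_b')$ and $x_b$ approximates $x_b^*(q_a',q_b)$. These two variables are independent and have mean zero.

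For an $\eta$-accurate protocol, $\mathbb E[x_ax_b]$ is thus at least $\sigma-4\eta$ under prescribed play and at most $4\eta$ under the deviation. At some type profile, $v$ therefore gains at least $\kappa(\sigma-8\eta)$. Take $\kappa=E/\sigma$ and let $\eta\to0$.

(ii) Choose $c_i,c_i',c_{-i}$ such that $y=x^*_{-i}(c_i,c_{-i})$ and $y'=x^*_{-i}(c_i',c_{-i})$ differ. The vector $p$ does not affect the equilibrium. Consider the two types $(c_i,p)$ and $(c_i',-p)$, where $p=\tau(y-y')$ and $\tau>0$.

Add the two inequalities which say that neither type gains more than $\varepsilon+\eta$ by imitating the other. The bills and the terms $g_i$ cancel. Letting $\eta\to0$ gives
$$2\tau\|y-y'\|^2\le2\varepsilon+4\max_{\Omega_i}\max\{|c_i|,|c_i'|\}.$$
This fails for large $\tau$. $\square$

**Remark 4.** The term $\langle p,x_{-i}\rangle$ changes neither the pseudo-gradient nor its extension to local estimates. Theorem 4(ii) therefore applies within the model of [1], where the whole of $J_i$ is private, without changing any of its monotonicity or Lipschitz constants.

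## VI. Nash–Cournot game over a network

We apply the results to the market model of [1, Sec. VI], allowing nonlinear prices. Firm $i$ supplies $x_{ik}\in[0,X_{ik}]$ to each market $k$ that it serves, where $X_{ik}>0$. The total supply $y_k=\sum_ix_{ik}$ may not exceed a positive capacity. Production costs are private, and
$$g_i(x)=-\sum_kp_k(y_k)\,x_{ik}.$$
We assume that each price function $p_k$ is $C^2$, with $p_k'<0$ and $p_k''\le0$, and that $G$ is monotone. For affine prices, the Jacobian of $G$ is positive definite, so monotonicity also holds for prices with small enough curvature.

**Corollary 1.** (i) Under Assumption 2, faithful GNE seeking is possible if all prices are affine, or if every firm serves a single market.

(ii) Suppose that two firms both serve two markets $k\ne l$, and that $p_k''(y_k)\ne0$ at some interior point of $K$. Then faithful GNE seeking is impossible on every graph.

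**Proof.** (i) For $p_k(y)=\bar P_k-\xi_ky$, the field $G$ is the gradient of
$$\sum_k\Big[\frac{\xi_k}2\Big(y_k^2+\sum_ix_{ik}^2\Big)-\bar P_ky_k\Big].$$
Both cases then follow from Theorem 2.

(ii) Call the firms $i$ and $j$. The only non-zero entries of $Q_{ij}$ correspond to their common markets $m$, and they equal $\alpha_{im}=-p_m'-p_m''x_{im}>0$. Suppose that $\chi=0$. Theorem 3(i), with $D=e_ke_l^T+e_le_k^T$, gives
$$\alpha_{ik}\alpha_{jl}-\alpha_{il}\alpha_{jk}=0\qquad\text{on }\mathrm{int}\,K .$$
At the given point, move a small quantity $u\ne0$ in market $k$ from firm $j$ to firm $i$. The totals stay fixed, and the left-hand side changes by $-u\,p_k''(\alpha_{il}+\alpha_{jl})\ne0$. This is a contradiction, so $\chi>0$ and Theorem 1(i) applies. $\square$

The example in [1] has affine prices and a communication graph without cut vertices, so it can be solved faithfully. In that example, firms 2 and 6 both serve markets $M_1$ and $M_2$. An arbitrarily small concave curvature in either price therefore rules out faithful GNE seeking, whatever the algorithm and the payments.

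## VII. Conclusions

We determined the smallest incentive to deviate that is compatible with computing a variational GNE, and gave a center-free protocol that attains it. Monotonicity makes the equilibrium computable, but making it faithful for all shared constraints requires a potential or scalar decisions.

The positive results have three limitations. They concern unilateral deviations, the bills need not balance, and a player is only indifferent about assisting in the audits of others. Coalitions, budget balance, strict incentives and the necessity of the logarithm in (6) remain open.

## Appendix

**Proof of Lemma 1.** (i) Adding the variational inequalities at $q$ and $q'$ gives
$$\mu\|x(q)-x(q')\|^2\le\langle q-q',\,s(q)-s(q')\rangle,$$
which implies both claims.

(ii) The profiles $c$ and $(c_i^{q^*},c_{-i})$ have the same pseudo-gradient at $x^*(c)$. So this point solves both variational inequalities.

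(iii) The cycle sum in (3) equals $\sum_k\langle s(q_{k+1}),q_k-q_{k+1}\rangle$. If $s=\nabla V$ with $V$ convex, this is at most $\sum_k[V(q_k)-V(q_{k+1})]=0$.

Conversely, suppose that all cycle sums are non-positive. Refining a closed polygon shows that the line integral of $s$ around it is non-negative. Reversing the orientation shows that the integral is zero. Hence $s$ is a gradient, and its potential is convex by (i). When $n_i=1$, every continuous non-decreasing function is the derivative of a convex function. $\square$

**Proof of Lemma 2.** Accuracy follows from the solver. Suppose that only player $i$ deviates. Steps 2–4 for this player take place on the connected graph $\mathcal G-i$ and use none of its messages. The recorded $x$ is therefore the true one, and every audit satisfies $\|\hat s(q)-s(q)\|\le\zeta$.

Let $\tilde c=c_i-\frac\mu2\|\cdot\|^2$, which is convex and $\rho$-Lipschitz on $\Omega_i$. By (4), the loss of player $i$ is $\tilde c(x_i)+\Psi_i(x_i)$ if $x\in K$, and is infinite otherwise. The function $\Psi_i$ does not depend on the deviation.

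Let $s^*=x_i^*(c)$ and $q^*=-\nabla\tilde c(s^*)\in\mathcal B_i$. Lemma 1(ii) gives $s(q^*)=s^*$, and convexity gives
$$\tilde c(z)\ge\tilde c(s^*)-\langle q^*,z-s^*\rangle\qquad\text{for all }z. \tag{11}$$
Let $\hat x_i$ be the decision under prescribed play, so that $\|\hat x_i-s^*\|\le\zeta$.

(i) Each weight $w(q,q')$ is within $2\rho\zeta$ of $\langle q,s(q')-s(q)\rangle$. By the mean-cycle fact in Section II, $e\le\chi_i(c_{-i})+2\rho\zeta$.

Choose $q\in\mathcal Q$ with $\|q-q^*\|\le h$. Lemma 1(i) gives $\|\hat s(q)-s^*\|\le\zeta+h/\mu$. For every $z\in\Omega_i$, inequality (11) and the definition of $\Psi_i$ yield
$$\begin{aligned}\tilde c(z)+\Psi_i(z)&\ge\tilde c(s^*)+T(q)+\langle q-q^*,z-s^*\rangle+\langle q,s^*-\hat s(q)\rangle\\&\ge\tilde c(s^*)+T(q)-hR-\rho(\zeta+h/\mu).\end{aligned}$$
On the other hand, (2) gives $\Psi_i(\hat s(q))\le T(q)+e$, and $\Psi_i$ is $\rho$-Lipschitz. Hence
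$$\tilde c(\hat x_i)+\Psi_i(\hat x_i)\le\tilde c(s^*)+\rho\zeta+T(q)+e+\rho(2\zeta+h/\mu).$$
Subtracting the two bounds proves (i).

(ii) By Lemma 1(iii), $s=\nabla V$ for a convex $V$ with $V(0)=0$. Define the $\rho$-Lipschitz function
$$\Psi^\circ(z)=\max_{q\in\mathcal B_i}\big[\langle q,z\rangle-V(q)\big].$$
At $z=s^*$ the maximum is attained at $q^*$. Together with (11), this shows that $s^*$ minimizes $\tilde c+\Psi^\circ$.

Fix $x_i\in\Omega_i$, and let $\varphi(q)=\langle q,x_i\rangle-V(q)$. Since $\|x_i-\hat s(q_l)\|\le R$, expanding $\|q_{l+1}-q\|^2$ and summing gives
$$\sum_{l=1}^M\langle x_i-\hat s(q_l),\,q-q_l\rangle\le\rho R\sqrt M\qquad\text{for all }q\in\mathcal B_i .$$
Concavity of $\varphi$ then yields
$$0\le\Psi^\circ(x_i)-\varphi(\bar q)\le\rho R/\sqrt M+2\rho\zeta .$$
The function $\tau\mapsto\langle s(\tau\bar q),\bar q\rangle$ is non-decreasing on $[0,1]$, varies by at most $\rho R$, and has integral $V(\bar q)$. So the Riemann sum in Tariff B is within $\rho R/M+\rho\zeta$ of $V(\bar q)$. It follows that
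$$|\Psi_i-\Psi^\circ|\le2\rho R/\sqrt M+3\rho\zeta\qquad\text{on }\Omega_i .$$
Finally, $\hat x_i$ is within $2\rho\zeta$ of minimizing $\tilde c+\Psi^\circ$. The gain is therefore at most $4\rho R/\sqrt M+8\rho\zeta$. $\square$

**Proof of Lemma 3.** (i) Fix $x^0\in\Omega$. The linear function $P(x)=\langle G(x^0),x\rangle$ shows that $\delta\le\theta R$. Let $\delta'$ be the supremum over closed polygons. Summing (5) around a polygon gives $\delta'\le\delta$.

Conversely, define $P(x)$ as the supremum, over polygonal paths in $\Omega$ from $x^0$ to $x$, of the line integral of $G$ minus $\delta'$ times the length. Closing each path with the segment from $x$ to $x^0$ shows that $P(x)$ is finite. Appending the segment from $x$ to $x'$ gives
$$P(x')\ge P(x)+I_G(x,x')-\delta'\|x'-x\| .$$
Exchanging $x$ and $x'$ proves (5) with $d=\delta'$.

(ii) Parametrize $\gamma$ by arclength $t\in[0,\ell]$, where $\ell=|\gamma|$. Subtracting the constant $G(\gamma(0))$ leaves the circulation unchanged, so
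$$|\mathrm{circ}(\gamma)|\le\int_0^\ell\theta\min\{t,\ell-t\}\,dt=\frac{\theta\ell^2}4 .$$

(iii) Let $\gamma$ be a closed polygon of length $\ell$. Let $\gamma_m$ be the inscribed polygon with vertices $\gamma(k\ell/2^m)$, $0\le k<2^m$. Let $m_0\ge0$ be the least integer with $\ell/2^{m_0}\le R$, and put $j=\lceil\log_2(2\theta R/\delta)\rceil$. We bound the circulation in three parts.

First, if $m_0=0$ then $\mathrm{circ}(\gamma_{m_0})=0$. Otherwise, joining all vertices to one of them decomposes $\gamma_{m_0}$ into at most $2^{m_0}<2\ell/R$ triangles, each of perimeter at most $3R$. In both cases,
$$\mathrm{circ}(\gamma_{m_0})\le6\omega\ell .$$

Second, $\gamma_{m+1}$ differs from $\gamma_m$ by $2^m$ triangles, each of perimeter at most $2\ell/2^m$. Hence
$$\mathrm{circ}(\gamma_{m+1})-\mathrm{circ}(\gamma_m)\le2\omega\ell .$$

Third, $\gamma$ differs from $\gamma_m$ by $2^m$ closed polygons, each of length at most $2\ell/2^m$. For $m=m_0+j$, part (ii) gives
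$$\mathrm{circ}(\gamma)-\mathrm{circ}(\gamma_m)\le\theta\ell^2/2^m\le\theta\ell R/2^j\le\delta\ell/2 .$$

Adding these bounds and using (i), we obtain $\delta\le(6+2j)\omega+\delta/2$. Since $j\le\log_2(\theta R/\delta)+2$, the claim follows. $\square$
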